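# A short proof of the limit law for the cover time of the two-dimensional discrete torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved that the cover time of the two-dimensional discrete torus has randomly shifted Gumbel fluctuations. We give a much shorter proof. In the random-current form of the isomorphism theorem, the unvisited set near a minimum of the Gaussian free field can be read off locally. The limit law then follows from the known extremal process of the field. We use no earlier result on cover times or on extreme local times.

## 1. Introduction

Let $T_N$ be the cover time of rate-one simple random walk on $V=(\mathbb Z/N\mathbb Z)^2$. Put
$$L=\log N,\quad g=2/\pi,\quad \alpha=2/\sqrt g,\quad b=gN^2L,\qquad F_N(z)=P\big(T_N\le b(2L-\log L+z)\big).$$
The function $F_N$ does not depend on the starting point.

Let $\Phi$ be the zero-average Gaussian free field (GFF) on the unit torus, with covariance $4(-\Delta)^{-1}$, and let $\Phi_\varepsilon=e^{\varepsilon^2\Delta}\Phi$. Let $Z\in(0,\infty)$ be the total mass of the critical chaos
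$$\lim_{\varepsilon\to0}\sqrt{\log(1/\varepsilon)}\,\exp\big(\alpha\Phi_\varepsilon-\tfrac{\alpha^2}2\operatorname{Var}\Phi_\varepsilon\big)\,dx. \tag{1}$$

**Theorem.** *There is a constant $\kappa\in(0,\infty)$ such that*
$$\sup_{z\in\mathbb R}\big|F_N(z)-E\exp(-\kappa Ze^{-z})\big|\longrightarrow0 .$$
*Equivalently, $T_N/b-2L+\log L$ converges in law to $\log(\kappa Z)$ plus an independent standard Gumbel variable.*

**Previous work.** The leading order is due to Dembo, Peres, Rosen and Zeitouni [DPRZ]. The second order is due to Abe [Ab], following Belius and Kistler [BK] for Brownian motion. Louidor and Saglietti [LS1, LS2] proved tightness and the limit law for wired planar domains. Dembo, Rosen and Zeitouni [DRZ] proved a limit law for Brownian motion on the torus. The theorem above is due to Zhou [Zh], whose proof is the only one I know of.

**Strategy.** We use the two-phase scheme of [CLS, LS1, LS2]. Stop the walk about $\frac12b\log L$ before the cover time, and let $U$ be the unvisited set. We thin $U$ in two ways, each of which keeps a vertex with probability of order $L^{-1/2}$.

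- We keep the vertices missed by the rest of the walk. This determines $T_N$.
- We keep vertices missed by an independent loop soup. These are near-minima of a GFF.

As in [Zh], we pass to real time by integrating over the local time at a root.

**What is new.** In [Zh] the field yields a Gaussian-weighted count of clusters of low local time. Converting this into a count of unvisited clusters takes a long analysis of annulus crossings, conditional local laws and resampling, and also a deconvolution in time. Three arguments replace all of this.

1. Near a minimum of the field, $U$ is a local function of a random current (Proposition 6). The thinned unvisited clusters are therefore an independent marking of the extremal process (Proposition 7).
2. One comparison inequality between the two thinnings disposes of all irregular clusters (Lemma 9).
3. The random time shift caused by the loop soup cancels against its random thinning rate (Section 8).

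## 2. Notation and cited results

We write $|x-y|$ for the periodic sup-distance, $o$ for the origin, $\ell_t$ for local time, and $\langle w\rangle=N^{-2}\sum_xw_x$. Put
$$m_N=2\sqrt g\,L-\tfrac34\sqrt g\log L,\qquad R=Ne^{-L^{0.9}},\qquad n=\lfloor L\rfloor-2 .$$
The *box* $B_j(x)$ is $\{y:|y-x|<e^j\}$. Its *ring* is the cycle $\{y:|y-x|=\lceil e^j\rceil\}$.

Let $p_t$ be the heat kernel and $G=\int_0^\infty(p_t-N^{-2})\,dt$. Let $G_B$ be the Green function killed outside $B$. We use standard random walk estimates (see [LL]). The spectral gap is of order $N^{-2}$, and $|N^2p_t-1|\le Ce^{-ct/N^2}$ for $t\ge N^2$. For $j\le n$,
$$G(x,y)=g(L-\log_+|x-y|)+O(1),\qquad G_{B_j(x)}(x,y)=g(j-\log_+|x-y|)_++O(1).$$
Also $G_{V\setminus z}(x,y)=G(x,y)-G(x,z)-G(z,y)+G(z,z)$.

Let $\phi$ be the centred Gaussian field with covariance $G$. Then $\langle\phi\rangle=0$, and $\langle\phi^2\rangle$ has mean $gL+O(1)$ and variance $O(1)$.

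We cite four results on Gaussian fields, stated for minima by symmetry. Let $Q=(0,1)^2$, and let $\psi$ be the Dirichlet GFF in $Q_N=\{2,\dots,N-2\}^2$. Let $\mathcal X_N$ be the set of points of $Q_N$ at which $\psi$ is minimal within Euclidean distance $\sqrt N$.

**(G1)** [BL1, Theorem 2.1]. The point process $\sum_{x\in\mathcal X_N}\delta_{(x/N,\ m_N+\psi(x+\cdot))}$ converges in law to a Poisson process with random intensity $Z^Q\otimes\mu$. Here $0<Z^Q(Q)<\infty$. The measure $\mu$ is the image of $e^{\alpha t}dt\,\nu(d\omega)$ under $(t,\omega)\mapsto t+\omega$, where $\nu$ is a probability law on $[0,\infty)^{\mathbb Z^2}$ with $\omega_0=0$.

**(G2)** [BL1, Theorem 2.6], [DZ, Theorem 1.1]. The sum $\sum_xe^{-2\alpha(m_N+\psi_x)}$ is tight. For each $v$, the probability that two points of $\{m_N+\psi\le v\}$ are at a distance in $(r,N/r)$ tends to zero as $N\to\infty$ and then $r\to\infty$.

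**(G3)** [BL2, Theorem 2.9], [DRSV, Theorem 10]. Let $\psi^\infty$ be the continuum Dirichlet GFF in $Q$. Up to a constant factor, $Z^Q$ is the vague limit in law of $\sqrt{\log(1/\varepsilon)}\,\varepsilon^2\exp(-\alpha e^{\varepsilon^2\Delta_Q}\psi^\infty)\,dx$. These papers use a white-noise cutoff, which at each fixed scale has the same law as this heat smoothing.

**(G4)** [Ac, Theorem 1.1]. Let $Y$ be a centred Gaussian field on $[0,1]^2$ with covariance $-\log(\varepsilon\vee|x-y|)+O(1)$. Suppose $E(Y_x-Y_y)^2\le C|x-y|/\varepsilon$ for $|x-y|\le\varepsilon$. Then $\min Y+2\log\frac1\varepsilon-\frac34\log\log\frac1\varepsilon$ has exponential tails, uniformly in small $\varepsilon$.

## 3. Random currents

This section is a form of the known couplings between loop soups, random currents and the GFF [LJ, Lu, LW, We, LST]. We include the proofs.

Fix $B\subsetneq V$ and boundary values $\rho_y\ge0$ for $y\notin B$. A configuration of the *current model in $B$* consists of:

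- numbers $\rho_x>0$ for $x\in B$;
- a state, open or closed, for each edge meeting $B$;
- $n_e\ge0$ labelled *links* on each open edge $e$;
- at each $x\in B$, a perfect matching of the $d_x$ incident links.

With $J_{xy}=\rho_x\rho_y/4$, the law is proportional to
$$\prod_{x\in B}\frac{e^{-\rho_x^2/2}\,d\rho_x}{(d_x-1)!!}\prod_ew_e,\qquad w_e=\begin{cases}e^{-J_e}&e\text{ closed},\\ 1-e^{-J_e}&e\text{ open and }n_e=0,\\ J_e^{n_e}/n_e!&n_e\ge1.\end{cases}$$
Give the sign $+$ to open clusters that meet $B^c$, and independent fair signs to the other clusters. Let $f_x$ be $\rho_x$ times the sign at $x$.

The matchings join the links into *loops* inside $B$ and *strands*, which are paths through $B$ with both ends outside $B$. A ring is *open* if all its edges are open.

**Lemma 1.**

(a) *The field $f$ is the GFF in $B$ with boundary values $\rho$. Given $f$, edges $xy$ are closed independently with probabilities $e^{-(f_xf_y)_+/2}$. The conditional law of the links and matchings is continuous in $f$, boundary values included, wherever no coordinate vanishes.*

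(b) *Strands and loops are independent Poisson processes. Before orientations and base points are forgotten, a path of length $m$ from $y$ to $y'$ has intensity $\frac12\rho_y\rho_{y'}4^{-m}$, and a based loop of length $m$ has intensity $4^{-m}/(2m)$. Given the strands and loops, the variables $\rho_x^2/2$ are independent with laws $\mathrm{Gamma}((d_x+1)/2)$.*

*Now let $B=V\setminus o$, and let $B'$ be a box which, together with its ring, avoids $o$.*

(c) *Condition on $f$ outside $B'$, on the states of edges not meeting $B'$, and on the links and matchings at vertices beyond the ring. If the ring is open, the configuration in $B'$ is the current model with boundary values $|f|$, up to a global sign.*

(d) *Let $\mathcal A$ be an event determined by $f$ outside $B'$. Given the strands, the loops and $\rho|_{B'}$, the probability of $\mathcal A\cap\{\text{ring open}\}$ depends neither on $\rho|_{B'}$ nor on the loops contained in $B'$.*

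*Proof.* (a) Summing over matchings cancels $(d_x-1)!!$ and leaves the constraint that each $d_x$ is even. On an open edge, the even values of $n_e$ have total weight $\cosh J_e-e^{-J_e}=\sinh J_e$. The odd values have the same total weight.

Suppose the open set $\omega$ has $k$ clusters not meeting $B^c$. It then carries $2^{|\omega|-|B|+k}$ admissible parity patterns, and $2^k$ cancels the probability of a sign pattern. So in the joint law of $(f,\omega)$, a closed edge has weight $e^{-J_e}$ and an open edge has weight $2\sinh J_e\,\mathbf 1\{f_xf_y>0\}$. These add up to $e^{f_xf_y/4}$, which proves the first two claims.

Given $(f,\omega)$, the parity pattern is uniform, the $n_e$ are independent given their parities, and the matchings are uniform. This gives continuity.

(b) Sum over the states of edges without links, and write $J_{xy}^{n_e}=4^{-n_e}\rho_x^{n_e}\rho_y^{n_e}$. Then $\rho_x$ has density proportional to $\rho^{d_x}e^{-\rho^2/2}$, whose integral cancels $(d_x-1)!!$. The remaining weight is $\prod_e4^{-n_e}/n_e!\,\prod_{y\notin B}\rho_y^{d_y}$.

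The orbits under relabelling of links are the multisets of unoriented strands and loops. Suppose $\eta$ occurs $k_\eta$ times and has $s_\eta$ symmetries. The stabiliser then has order $\prod_\eta k_\eta!\,s_\eta^{k_\eta}$. So the orbit has weight $\prod_\eta(w_\eta/s_\eta)^{k_\eta}/k_\eta!$, where $w_\eta$ is $4^{-m}$ for a loop and $\rho_y\rho_{y'}4^{-m}$ for a strand. This is the stated Poisson law.

(c) Sum over the links and matchings on the open ring. The inside sends an even number of links to the ring. On a cycle, any prescription of vertex parities with even total has exactly two solutions, each of weight $\prod\sinh J_e$. So the sum does not depend on the inside, and the weight factorises. Since the ring is open, the inside creates no new connections between outside vertices. Hence the signs factorise too.

(d) Given the strands and loops, one samples $\rho$ as in (b). One then opens each edge without links with probability $1-e^{-J_e}$, and finally samples the signs. Outside $B'$ the first two steps do not involve the inner loops or $\rho|_{B'}$. If the ring is open, neither does the third. ∎

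We record three consequences of (b).

First, splitting a strand at its first and last visits to $y$ gives
$$\#\{\text{strands visiting }y\}\sim\mathrm{Poisson}\Big(\frac{H(y)^2}{2G_B(y,y)}\Big), \tag{2}$$
where $H$ is the harmonic extension of the boundary values.

Second, loops with $m$ visits to $y$ have total intensity $q^m/(2m)$, where $q=1-1/G_B(y,y)$. Summing over $m$ and removing vertices one at a time gives
$$P(\text{no loop visits }A)=\det(G_B|_A)^{-1/2}. \tag{3}$$

Third, let $\mathcal N^*_j(y)$ count the excursions from $y$, made by loops, that leave $B_j(y)$. Let $q'$ be the probability that the walk from $y$ makes such an excursion within $B$. Then $q'\le1/G_{B_j(y)}(y,y)\le C/j$, and the same sum gives
$$Ez^{\mathcal N_j^*(y)}=\big(1-(z-1)q'G_B(y,y)\big)^{-1/2}.$$
If $B$ omits a vertex within distance $e^k$ of $y$, where $k\ge4$, then $G_B(y,y)\le Ck$. In that case
$$P(\mathcal N^*_j(y)\ge1)\le Ck/j,\qquad P(\mathcal N^*_{k-3}(y)\ge m)\le Ce^{-cm}. \tag{4}$$

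## 4. The walk inside the current model

Let $P_u$ be the current model in $V\setminus o$ with $\rho_o=\sqrt{2u}$. By Lemma 1(b), its strands are the excursions of a walk from $o$, run until the time $\tau$ at which $\ell_\tau(o)=u$. Splitting the Gamma variables into holding times, we may arrange that
$$\tfrac12f^2=\ell_\tau+\tfrac12h^2 .$$
Here the loops and $h$ form a current model with boundary value zero, independent of the walk. We call it the *soup*. The field $h$ has the law of $\phi-\phi_o$. This is the Ray–Knight theorem of [EKMRS].

Let $U$ be the set unvisited at time $\tau$, and put
$$\mathcal V=\{x\ne o:\text{no loop visits }x,\ |h_x|\le1\},\qquad S=U\cap\mathcal V=\{x\ne o:d_x=0,\ |f_x|\le1\}.$$
We work under the $\sigma$-finite measure $\mathbb M=(gL)^{-1}\int_0^\infty P_u\,du$, with coordinates
$$\vartheta=\frac{\tau-N^2m_N^2/2}b,\qquad \Xi=\frac{\langle h^2\rangle-gL}{2gL}\ge-\frac12,\qquad \theta=\alpha(\langle f\rangle-m_N).$$
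The identities $du=\mathbf 1\{X_t=o\}\,dt$ and $du=f_o\,df_o$ give two descriptions of $\mathbb M$.

**(W)** The coordinate $\vartheta$ has density $N^2p_\tau(o,o)$, which tends to $1$ locally uniformly. Given $\vartheta$, the walk is a bridge from $o$ to $o$ of duration $\tau$, and the soup is independent of it. Call this conditional law $P^\vartheta$.

**(F)** We have $f=m_N+\theta/\alpha+\phi$, where $(\theta,\phi)$ has distribution $\dfrac{(f_o)_+}{2\sqrt gL}\,d\theta\,P(d\phi)$.

Define
$$\mathcal E=\{|\langle\phi^2\rangle-gL|\le L^{0.9},\ |\phi_o|\le L^{0.9}\},\qquad \mathcal W_M=\mathcal E\cap\{|\theta|\le M,\ |\vartheta|\le M\}.$$

**Lemma 2.** *Let $I$ be a compact interval.*

(a) *On $\{\theta\in I\}\cup\{\vartheta+\Xi\in I\}$, the event $\mathcal E$ fails with mass $O(L^{-0.9})$. Where it holds, $\theta=\vartheta+\Xi+o(1)$ and $f_o=(2\sqrt g+o(1))L$, uniformly.*

(b) *Each of $\{\theta\in I\}$, $\{\vartheta\in I\}$ and $\{\vartheta+\Xi\in I\}$ lies in $\mathcal W_M$ up to mass $O(1/M)+o(1)$.*

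*Proof.* (a) Averaging the Ray–Knight identity over $V$ gives
$$2gL(\vartheta+\Xi)=\langle f\rangle^2-m_N^2+\langle\phi^2\rangle-gL .$$
Given $\phi$, either constraint confines $\langle f\rangle^2$ to an interval of length $O(L)$. By (F), this has mass at most $C(1+|\phi_o|/\sqrt L)$. Chebyshev's inequality gives $P(\mathcal E^c)\le CL^{-1.8}$, so Cauchy–Schwarz proves the first claim. On $\mathcal E$, the condition $f_o>0$ excludes the negative root for $\langle f\rangle$, and the display proves the rest.

(b) Since $p_t(o,o)\ge N^{-2}$, any range of $\vartheta$ of length $|I|$ has mass at most $|I|+G(o,o)/(gL)\le C$. The soup is independent of $\vartheta$, and $P(\Xi>M/2)\le C/M$. Now use (a). ∎

## 5. The field near its minima

### The extremal process on the torus

**Proposition 3.** *Let $f^0=m_N+\phi$.*

(a) *Both statements of* (G2) *hold for $f^0$ on $V$.*

(b) *There are a constant $c_0>0$ and a set $\mathcal X_N$ determined by $\phi$ with the following properties, for every $v$. The process $\sum_{x\in\mathcal X_N,\ f^0_x\le v}\delta_{f^0(x+\cdot)}$ converges in law to a Poisson process with random intensity $c_0Z\,\mathbf 1\{w_0\le v\}\mu(dw)$. With probability tending to one as $N\to\infty$ and then $r\to\infty$, the points in this sum are $N/r$-separated, and every point of $\{f^0\le v-1\}$ is within distance $r$ of one of them.*

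*Proof.* The Gibbs–Markov property of $\phi-\phi_o$ in $Q_N$ gives
$$\phi=\psi+\Psi_N-\langle\psi\rangle,$$
where $\Psi_N$ is harmonic in $Q_N$ and independent of $\psi$. The covariance of $\Psi_N$ is that of $\phi$ minus that of $\psi-\langle\psi\rangle$. After rescaling, it is locally bounded in $Q$ and converges off the diagonal. By harmonicity, $\Psi_N$ converges in law, locally uniformly, to a smooth field $\Psi$. On $Q$, the field $\psi^\infty+\Psi-\int\psi^\infty$ has the law of $\Phi$.

Thus $\phi-\psi$ is tight in the uniform norm on compact subsets of $Q$. Four overlapping translates of $[0.1,0.9]^2$ cover the torus, so (G2) implies (a).

By translation invariance, the probability that $\{f^0\le v\}$ has at most $m$ points and meets a given set of density $\delta$ is at most $m\delta$. The size of $\{f^0\le v\}$ is tight by (a). We may therefore ignore a thin neighbourhood of $\partial Q$.

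Take $\mathcal X_N$ from (G1). Separation follows from (a). If $f^0_y\le v-1$, let $x$ minimise $\psi$ within distance $r$ of $y$. With high probability $x\in\mathcal X_N$, by (G2), and $\phi_x\le\phi_y+o(1)$. This proves the last claim of (b).

To identify the limit we must include $\langle\psi\rangle$ in (G1). Tilting the law by $e^{\beta\langle\psi\rangle}$ adds $\beta\operatorname{Cov}(\psi_x,\langle\psi\rangle)$ to $\psi_x$. This function converges locally uniformly to $\beta q$, with $q$ continuous. So the tilt replaces $Z^Q$ in (G1) by $e^{-\alpha\beta q}Z^Q$.

Let $(Z^Q,\chi)$ be a joint subsequential limit of the measures in (G3) and of $\int\psi^\infty$. By the same Cameron–Martin formula, tilting by $e^{\beta\chi}$ also replaces $Z^Q$ by $e^{-\alpha\beta q}Z^Q$. By uniqueness of Laplace transforms, the tilted marginals for all $\beta\in\mathbb R$ determine a joint law. Hence the law of $(Z^Q,\chi)$ does not depend on the subsequence. Moreover, (G1) holds jointly with $\langle\psi\rangle\Rightarrow\chi$, and its limit is Poisson given $(Z^Q,\chi)$.

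Adding $\Psi_N-\langle\psi\rangle$ now turns the intensity into $e^{-\alpha(\Psi-\chi)}Z^Q\otimes\mu$.

For base points in a compact subset of $Q$, the periodic and Dirichlet heat kernels at time $\varepsilon^2$ differ by $O(e^{-c/\varepsilon^2})$ in $H^1$. Also, $\operatorname{Var}\Phi_\varepsilon-g\log(1/\varepsilon)$ converges. So by (G3), $e^{-\alpha(\Psi-\chi)}Z^Q$ is a constant multiple of the limit on $Q$ of the measures (1) for the field $-\Phi$. The covering and translation arguments above show that these measures have tight total mass and negligible mass near $\partial Q$. Hence the total mass has the law of $c_0Z$. ∎

### A barrier

For $0\le j\le n$, let $H_j(x)$ be the average of $f$ under the exit distribution of $B_j(x)$ from $x$. Let $\sigma_j^2=G_{B_j(x)}(x,x)=gj+O(1)$. Put
$$Y_j(x)=H_j(x)-m_N\sigma_j^2/\sigma_n^2,\qquad \zeta_j=\min(j,n-j)^{0.1}.$$
For $K\ge1$ define
$$\mathcal A_j(x)=\big\{f_o\le2L,\ \ |Y_n(x)|\le\sqrt K,\ \ Y_l(x)\ge-K-\zeta_l\text{ for }j\le l\le n\big\}.$$

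**Lemma 4.** $\mathbb M\big(\mathcal E,\ |\theta|\le M,\ \mathcal A_0(x)\text{ fails for some }x\big)\le C_Me^{-cK}$.

*Proof.* By (F) and Lemma 2(a), it suffices to fix $\theta$ and use the law of $\phi$. Dynkin's formula gives
$$\operatorname{Cov}(H_j(x),\phi_z)=G(x,z)-G_{B_j(x)}(x,z)+c_j ,$$
where $c_j=O(1)$ does not depend on $z$. Averaging over the smaller of two rings gives
$$\operatorname{Cov}(H_j(x),H_l(y))=g\big(L-\max(j,l,\log_+|x-y|)\big)+O(1). \tag{5}$$
The same holds with $\phi_y$ in place of $H_0(y)$.

The first covariance is $Ce^{-j}$-Lipschitz in $z$. Outside the box and next to its ring, this follows from $|\nabla G(x,z)|\le C/|x-z|$ and $G_{B_j(x)}(x,z)\le Ce^{-j}$. Inside the box its discrete derivatives are harmonic, so the maximum principle applies. Hence $E(H_j(x)-H_j(y))^2\le Ce^{-j}|x-y|$.

Interpolate $(H_j-\langle f\rangle)/\sqrt g$ bilinearly, and apply (G4) on squares of side $N/2$ with $\varepsilon=2e^j/N$. Since
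$$2\sqrt g(L-j)-\tfrac34\sqrt g\log(L-j)\le m_N(1-\sigma_j^2/\sigma_n^2)+C,$$
we get $P(\min_xY_j(x)<-t)\le C_Me^{-ct}$. When $n-j$ is bounded, the inequalities of Dudley and Borell instead give Gaussian tails for $\max_x|Y_j(x)|$. Take $t=K+\zeta_j$ and sum over $j$. ∎

Let $\mathbb M_x$ be $N^2$ times the restriction of $\mathbb M$ to $\{|f_x|\le1\}$.

**Lemma 5.** *Uniformly in $x$, in $3\le k<n$ and in $|y-x|\le e^k$:*

(a) *$\mathbb M_x(\mathcal A_j(x))$ is at most $e^{C\sqrt K}\sqrt{j+1}$ for $j\le n/2$, and at most $e^{C\sqrt K}j$ for $j>n/2$;*

(b) $\mathbb M_x\big(\mathcal A_0(x),\,Y_k(x)\le k^{0.1}\big)\le C_Kk^{0.3}\min(k,n-k)^{-3/2}$;

(c) $\mathbb M_x\big[e^{-\alpha(H_{k-3}(y)-H_k(x))};\mathcal A_k(x)\big]\le C_Kk$.

*Proof.* On $\{f_o\le2L\}$ we have $\mathbb M\le C\,d\theta\,P(d\phi)$. Under the latter measure, $f_x$ is distributed as a multiple of Lebesgue measure, independently of $f-f_x$. By the Gibbs–Markov property, $H_j(x)-f_x$ is a centred Gaussian walk with variances $\sigma_j^2$. Its step variances lie in $[c,C]$.

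Remove the drift of $(Y_j)$ by a Gaussian change of measure. On $\{|f_x|\le1,|Y_n|\le\sqrt K\}$, the density of $(Y_j)$ with respect to a centred walk is at most
$$e^{C\sqrt K}e^{-m_N^2/2\sigma_n^2}\le e^{C'\sqrt K}N^{-2}L^{3/2}.$$

We recall the usual ballot bound for such a centred walk $W$. For $a\ge1$, let $q_m$ be the probability that $a+W_l+l^{0.1}\ge0$ for all $l\le m$. Then
$$c\sqrt m\,q_m\le E[a+W_m+m^{0.1};\text{survival}]\le a+C+\sum_{l=1}^mq_{l-1}l^{-0.9}.$$
The first inequality is Harris's inequality. The second is optional stopping, since Gaussian overshoots have bounded mean. As $\sum l^{-1.4}<\infty$, Gronwall's lemma gives $q_m\le Ca/\sqrt m$.

Now start the walk at time $j$ at height at most $a\ge0$. The probability that it stays above $-K-\zeta_l$ until time $j'$ and ends at height at most $a'\ge0$ is at most
$$C(a+K+\zeta_j)(a'+K+\zeta_{j'})^2(j'-j)^{-3/2}. \tag{6}$$
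To see this, apply the ballot bound to the first third and to the reversed last third, and bound the density of the increment over the middle third.

For (a) with $j\le n/2$, use (6) on $[j,n]$ and average over the height at time $j$. For $j>n/2$, use only the constraint on $Y_n$. For (b), use (6) on $[0,k]$ and on $[k,n]$.

For (c), note from (5) that $H_{k-3}(y)-H_k(x)$ has bounded variance. It also has bounded covariance with $H_l(x)-f_x$ for each $l\ge k$. The exponential tilt therefore shifts each $Y_l(x)$ by $O(1)$, and the proof of (a) applies with a larger $K$. ∎

## 6. The unvisited set is locally visible

Restrict the current configuration to $B_j(y)$, and let $\mathcal N_j(y)$ be the number of strands of this box that visit $y$. Suppose $o\notin B_j(y)$. If $\mathcal N_j(y)=0$, then $y\in U$. If $y\in U$, then $\mathcal N_j(y)=\mathcal N_j^*(y)$.

**Proposition 6.** *For each $M$ there are $r$ and $i$ such that, for large $N$, the following holds on $\mathcal W_M$ outside a set of mass $1/M$. Every $x\in S$ has $|x-o|>2R$, and every $y\in U$ within distance $2R$ of $x$ satisfies*
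$$|y-x|\le r/2\qquad\text{and}\qquad\mathcal N_i(y)=0 .$$

*Proof.* **Step 1: a bound on $|U|$.** For $x\ne o$, (3) gives $P(x\in\mathcal V)\ge c/\sqrt L$. Given $x\in\mathcal V$, the soup off $x$ is the soup in $V\setminus\{o,x\}$, so $E(\Xi\mid x\in\mathcal V)\le C$. Hence $P(x\in\mathcal V,\ \Xi\le C')\ge c'/\sqrt L$.

On $\{|U|>L\}$, sum this over $\lfloor L\rfloor$ points of $U$. Lemmas 2(a), 4 and 5(a) give
$$c\sqrt L\ \mathbb M(|\vartheta|\le M,\ |U|>L)\le\mathbb M\big[|S|\wedge L;\ |\vartheta+\Xi|\le M+C'\big]\le e^{C\sqrt K}+C_ML(e^{-cK}+L^{-0.9}).$$
With $K$ a large multiple of $\log L$, the right side is $O(L^{0.1})$. So $\mathbb M(|\vartheta|\le M,\ |U|>L)\to0$.

**Step 2: a good event.** Let $\mathcal G\subset\mathcal W_M$ be the event on which:

- $|U|\le L$, and $\mathcal A_0(x)$ holds for all $x$;
- whenever $f_x\le2$, we have $|x-o|>100R$, and all edges at distance between $r_0$ and $100R$ from $x$ are open.

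We claim that fixed $K$ and $r_0$ can be chosen so that $\mathbb M(\mathcal W_M\setminus\mathcal G)\le1/(3M)$ for large $N$. The first condition follows from Step 1 and Lemma 4. The distance from $o$ follows from the translation argument in Proposition 3.

For the edges, take $v>4\alpha$. Given $f$, the expected number of closed edges with both ends in $\{f>v\}$ is at most
$$4e^{-v(v/2-2\alpha)}\sum_xe^{-2\alpha f_x},$$
by Lemma 1(a). The sum is tight, so for large $v$ every closed edge touches $\{f\le v\}$, outside a set of small mass. The claim now follows from the separation statement in Proposition 3(a).

In the remaining steps, constants may depend on $M$ and $K$.

**Step 3: rare loop events remain rare near $S$.** Let $k\ge4\vee\log r_0$. For each $x$, let $y(x)$ be a function of $U$ with $0<|y(x)-x|\le e^k$. Let $E_x$ be an event of the form $\{\mathcal N_j^*(y(x))\ge m\}$. Suppose that its probability, given the walk and $x\in\mathcal V$, is at most $p$. We claim that
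$$\sum_x\mathbb M(\mathcal G,\ x\in S,\ E_x)\le C\sqrt{kp}. \tag{7}$$

Let $l^*$ be the first of $2k,4k,8k,\dots$ such that all loops through $y(x)$ lie in $B_{l^*}(x)$. If $l^*=l>2k$, some loop through $y(x)$ leaves $B_{l/2-1}(y(x))$.

Fix $l\le n/2$. Condition on $x\in S$, on the strands, and on the loops not contained in $B_l(x)$. The remaining loops form the soup in $B_l(x)\setminus x$. By (4) and monotonicity, $E_x\cap\{l^*=l\}$ implies an event for these loops of probability at most $\min(p,Ck/l)$.

On $\mathcal G\cap\{x\in S\}$, the event $\mathcal A_l(x)$ holds and the ring of $B_l(x)$ is open. By Lemma 1(d), the joint occurrence of these two events is conditionally independent of the inner loops. So Lemma 5(a) bounds the contribution of $l^*=l$ by $C\sqrt l\min(p,k/l)$. The sum over $l\in\{2k,4k,\dots\}$ is at most $C\sqrt{kp}$.

For $l^*>n/2$, condition on the walk. There are at most $L$ candidates $x\in U$. Each candidate far from $o$ lies in $\mathcal V$ with probability $O(L^{-1/2})$. By (4), the contribution is at most $C\sqrt L\min(p,k/L)\le C\sqrt{kp}$. This proves (7).

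**Step 4: no unvisited points at intermediate distance.** Consider the annuli $e^{k-2}\le|y-x|<e^{k-1}$ that meet $\{r/2<|y-x|\le2R\}$, with $r$ much larger than $r_0$. Put $m=k^{0.05}$. Suppose that $\mathcal G$ holds, $x\in S$, and $U$ meets the $k$th annulus. Let $y(x)$ be the first point of $U$ there, in a fixed order. One of three cases occurs.

*Case (i): $Y_k(x)\le k^{0.1}$.* By Lemma 5(b), the mass summed over $x$ is at most $Ck^{0.3}\min(k,n-k)^{-3/2}$.

*Case (ii): $\mathcal N^*_{k-3}(y(x))\ge m$.* By (4) and (7), the mass is at most $C\sqrt ke^{-cm}$.

*Case (iii): $Y_k(x)>k^{0.1}$, and $\mathcal N_{k-3}(y)<m$ for some $y$ in the annulus.* Fix $x$ and $y$. The events $\{|f_x|\le1\}$, $\mathcal A_k(x)$ and $\{Y_k(x)>k^{0.1}\}$ depend only on $f$ outside $B_{k-3}(y)$. The ring of this box is open on $\mathcal G$. By Lemma 1(c) and (2), the conditional probability of $\mathcal N_{k-3}(y)<m$ is at most
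$$k^m\exp\Big(-\Big(1-\frac1k\Big)\frac{H_{k-3}(y)^2}{2\sigma_{k-3}^2}\Big)\le Ck^me^{2k-\alpha H_{k-3}(y)} .$$
Here we used $P(\mathcal N<m)\le k^mEk^{-\mathcal N}$, then $H^2/(2s^2)\ge\alpha H-\alpha^2s^2/2$, and $\alpha^2g=4$.

In this case we also have $\alpha H_k(x)\ge4k+\alpha k^{0.1}-C\log k$. Sum over $x$ and over the $O(e^{2k})$ choices of $y$, using Lemma 5(c). The total mass is at most $Ck^{m+C}e^{-\alpha k^{0.1}}$.

All our annuli have $n-k\ge L^{0.9}/2$. So the sum of the three bounds over $k$ tends to zero as $N\to\infty$ and then $r\to\infty$. Fix $r$ to make it less than $1/(3M)$.

**Step 5: nearby points.** For each $z$ with $0<|z|\le r$, apply (4) and (7) with $y(x)=x+z$ and $E_x=\{\mathcal N_i^*(x+z)\ge1\}$. The total mass is at most $C_r/\sqrt i$. This is less than $1/(3M)$ for large $i$. ∎

From now on $r$ and $i$ are chosen as functions of $M$ in this way. We write $\approx$ for equality up to an error that vanishes as $N\to\infty$ and then $M\to\infty$.

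For nearby points, write $y\prec x$ if $y-x$ is lexicographically negative. Call $x\in U$ a *leader* if $|x-o|\ge R$ and every other $y\in U$ with $|y-x|<R$ satisfies $|y-x|\le r$ and $x\prec y$.

Let $A$ be the set of leaders. Let $D$ be the set of points of $U$ at distance more than $r$ from $A$. Both sets depend only on the walk, and $A\cup\{o\}$ is $R$-separated.

**Proposition 7.** *There are uniformly bounded constants $\kappa_M\ge0$ such that, for every compact interval $I$,*
$$\mathbb M(\vartheta\in I,\ D\cap\mathcal V\ne\emptyset)\approx0,\qquad \mathbb M(\theta\in I,\ A\cap\mathcal V=\emptyset)\approx\int_IE\exp(-\kappa_MZe^{-\theta})\,d\theta .$$
*Moreover, $\liminf_N\mathbb M(\theta\in[0,1],\ S\ne\emptyset)>0$.*

*Proof.* By Lemma 2(b), we may assume $\mathcal G$ and the conclusion of Proposition 6. If $x\in S$, the $\prec$-first point of $U$ within distance $r/2$ of $x$ is then a leader. So $D\cap\mathcal V=\emptyset$.

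Call $x$ *marked* if $x\in S$ and $\mathcal N_i(y)\ge1$ for all $y\prec x$ with $|y-x|\le r$. By Proposition 6, $A\cap\mathcal V$ is exactly the set of marked points. Being marked is a local property of the current configuration.

Let $\mathcal X=\{x\in\mathcal X_N:f_x\le2\}$. Use Proposition 3(b) to choose $r_1$ so that, outside mass $1/M$ in $\{|\theta|\le M\}$, the set $\mathcal X$ is $N/r_1$-separated and every point of $S$ is within $r_1$ of it. Fix $j$ with $e^j>r_0+r_1+r+e^i$. On $\mathcal G$, the rings of the boxes $B_j(x)$, $x\in\mathcal X$, are open.

Condition only on $f$ and on these rings being open. By Lemma 1(c), the configurations in the boxes are independent. A marked point exists within $r_1$ of $x$ with probability $\mathfrak p(f(x+\cdot))$, where $\mathfrak p$ is a local function that does not depend on $N$. Set $\mathfrak p=0$ if the field changes sign on the ring.

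By Lemma 1(a), $\mathfrak p$ is continuous unless some coordinate equals $0$ or $\pm1$. It is therefore continuous $\mu$-almost everywhere. Adding $\theta/\alpha$ to the field multiplies $\mu$ by $e^{-\theta}$. So for each $\theta$, Proposition 3(b) gives
$$E\prod_{x\in\mathcal X}\big(1-\mathfrak p(f(x+\cdot))\big)\longrightarrow E\exp(-\kappa_MZe^{-\theta}),\qquad \kappa_M=c_0\int_{w_0\le2}\mathfrak p\,d\mu\le\frac{c_0e^{2\alpha}}\alpha .$$
Integrating over $I$, with (F) and Lemma 2(a), gives the second formula.

Finally, by Proposition 3(b), with mass bounded below there is an $x\ne o$ with $|f_x|\le1$ and $|f|\le C$ at its neighbours. Its four edges are then closed with probability at least $c$, and in that case $x\in S$. ∎

## 7. The two thinnings

Let $\mathcal V'$ be the set missed by an independent stationary walk in time $s=b(\frac12\log L+w)$. All estimates in this section are uniform for bounded $w$. Let $\xi$ be standard normal, and put $\gamma=P(|\xi|\le1)/\sqrt g$.

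**Lemma 8.** *Let $A$ be a deterministic set whose points are at distance at least $R$ from $o$ and from each other. Put $\lambda=|A|/\sqrt L$. For fixed $r$, let $A^+\supset A$ be contained in the $r$-neighbourhood of $A$. Uniformly in $A$, in $A^+$ and in intervals $I$,*

(a) $P(A^+\cap\mathcal V'=\emptyset)=\exp(-\lambda e^{-w})+o(1)$;

(b) $P(A\cap\mathcal V=\emptyset,\ \Xi\in I)=E\big[\exp(-\gamma\lambda e^{-\xi^2/2});\ \xi^2/2\in I\big]+o(1)$.

*Proof.* By passing to subsets of $A$, it suffices to treat bounded $\lambda$.

(a) Let $\eta$ be the hitting time of a set $A'$, and let $\lambda_1$ be the principal eigenvalue of the walk killed on $A'$. We use the Aldous–Brown bounds [AB] for the stationary walk:
$$(1-CN^2\lambda_1)e^{-\lambda_1t}\le P(\eta>t)\le e^{-\lambda_1t}.$$
They follow from the spectral expansion and the Poincaré inequality for the principal eigenfunction. Integrating them and applying Dynkin's formula gives
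$$\frac1{\lambda_1}+O(N^2)=E\eta=\frac{N^2}{|A'|}\,E\sum_{x\in A'}G(X_\eta,x).$$

For a $k$-point subset $A'$ of $A$, with $k$ fixed, the right side is $(1+O(L^{-0.1}))\,b/k$. Hence $P(A'\subset\mathcal V')\sim(e^{-w}/\sqrt L)^k$. The Bonferroni inequalities prove (a) when $A^+=A$.

For $A'=\{y\}$, and for $A'=\{x,y\}$ with $|x-y|\le r$, the right side is $b+O(N^2)$. Subtracting the two resulting probabilities gives $P(y\in\mathcal V',\,x\notin\mathcal V')=o(L^{-1/2})$. A union bound extends (a) to $A^+$.

(b) Let $A'\subset A$ have $k\ge0$ points. On $A'$ we have $G_{V\setminus o}(x,y)=gL(1+\mathbf 1_{x=y}+o(1))$. So (3) gives
$$P(A'\subset\mathcal V)\sim(\gamma/\sqrt L)^k(k+1)^{-1/2}.$$
Given this event, $|h|$ off $A'$ has the law of $|h'|$, where $h'$ is the residual of $\phi-\phi_o$ after regression on its values on $A'$.

The mean $\langle h'\rangle$ is the residual of $-\phi_o$. The values of $\phi/\sqrt{gL}$ on $A'\cup\{o\}$ are asymptotically independent standard normals. So $\operatorname{Var}\langle h'\rangle\sim gL/(k+1)$.

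The field $h'-\langle h'\rangle$ is the residual of $\phi$. It differs from $\phi$ by a field whose covariance has rank at most $k$ and is dominated by $G$, an operator of norm $O(N^2)$. So its mean square is $gL+o_P(L)$.

Thus $\Xi$ converges in conditional law to $\xi^2/(2(k+1))$, and
$$P(A'\subset\mathcal V,\ \Xi\in I)=(\gamma/\sqrt L)^k\Big(E\big[e^{-k\xi^2/2};\ \xi^2/2\in I\big]+o(1)\Big).$$
Apply the Bonferroni inequalities again. ∎

For the next two lemmas we need the following bound for the stationary walk:
$$Ee^{-\ell_t(x)/a}\le\exp\Big(-\frac t{N^2(gL+a+C)}\Big),\qquad a>0. \tag{8}$$
To prove it, let $\mathcal D(u)=\frac14\sum_{\text{edges }yz}(u_y-u_z)^2$. We have $|\langle u\rangle|\le|u_x|+\sqrt{G(x,x)\mathcal D(u)}$. The Poincaré and Cauchy–Schwarz inequalities then give
$$\langle u^2\rangle\le(gL+a+C)\big(\mathcal D(u)+u_x^2/a\big).$$
The Feynman–Kac formula yields (8).

**Lemma 9.** *If $|D|\le L^2$ and $D$ is at distance at least $R$ from $o$, then*
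$$P(D\cap\mathcal V'\ne\emptyset)\le C\,P(D\cap\mathcal V\ne\emptyset).$$

*Proof.* Let $D_0\subset D$ have diameter at most $e^k$, where $1\le k\le L$, and fix $x\in D_0$. For another point $y\in D_0$, the local time at $x$ before hitting $y$ is dominated by an exponential variable of mean $G_{V\setminus y}(x,x)\le Ck$. So (8), with $a=\sqrt{kL}$, gives
$$P(D_0\cap\mathcal V'\ne\emptyset)\le P(\ell_s(x)\le3Ck\log L)+L^{-1}\le C'L^{-1/2+C'\sqrt{k/L}}.$$

Partition $V$ into large rectangles with sides comparable to $N^\delta$. Partition these into small rectangles with sides comparable to $e^{\sqrt L}$. The last bound is $O(L^{-1/2})$ for a small rectangle. For a large rectangle it is $O(L^{-1/4})$, if the constant $\delta>0$ is small enough.

In a large rectangle where $D$ meets $m$ small rectangles, choose $\min(m,\lceil L^{1/4}\rceil)$ points of $D$ from distinct small rectangles. Let $D'$ be the set of all chosen points, and put $\lambda=|D'|/\sqrt L$. Then
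$$P(D\cap\mathcal V'\ne\emptyset)\le\min(1,C\lambda).$$

By (3), for distinct $x,y\in D'$,
$$P(x\in\mathcal V)\asymp L^{-1/2},\qquad P(y\in\mathcal V\mid x\in\mathcal V)\le C(1+\log|x-y|)^{-1/2}.$$
The set $D'$ has $O(1)$ points within distance $e^{\sqrt L}$ of $x$, and $O(L^{1/4})$ points within distance $N^\delta$. Hence
$$E\big(|D'\cap\mathcal V|\ \big|\ x\in\mathcal V\big)\le C(1+L^{1/4}L^{-1/4}+\lambda).$$
The second moment method gives $P(D'\cap\mathcal V\ne\emptyset)\ge c\lambda/(1+\lambda)$. ∎

**Lemma 10.** *Choose $s$ so that $\tau+s=b(2L-\log L+z)$, which means $w=z-\vartheta+o(1)$. Locally uniformly in $(\vartheta,z)$,*
$$F_N(z)=P^\vartheta(U\cap\mathcal V'=\emptyset)+o(1).$$
*With $P^\vartheta$-probability $1-o(1)$, we have $|U|\le L^2$ and $U$ is at distance at least $R$ from $o$.*

*Proof.* Put $t_0=N^2\log L$. Let $X$ be an unconditioned walk from $o$ of duration $\tau-t_0$, with unvisited set $U'$. Let $X'$ be the stationary walk that defines $\mathcal V'$.

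By mixing and by (8) with $a\downarrow0$, we have $P(x\in U')\le CN^{-2}L^{3/2}$. So with probability $1-o(1)$, $|U'|\le L^2$ and $U'$ is at distance at least $R$ from each of $o$, $X_{\tau-t_0}$ and $X'_0$. For $X_{\tau-t_0}$, use time reversal and translation invariance.

A walk from $y$ hits a point $x$ with $|x-y|\ge R$ by time $t_0$ with probability at most
$$E_y\ell_{2t_0}(x)/E_x\ell_{t_0}(x)=O(L^{-0.1}).$$
The same holds for a bridge of duration $t_0$ with both ends that far from $x$. Indeed, each half of the bridge has bounded density with respect to a walk.

So adding such a bridge between two of the three points changes the probability that $X$ and $X'$ cover $V$ by $o(1)$. To see this, apply the hitting bound to one uncovered point.

A bridge from $X_{\tau-t_0}$ to $X'_0$ produces a walk of duration $\tau+s$. A bridge from $X_{\tau-t_0}$ to $o$ produces the $P^\vartheta$-bridge, independent of $X'$, with $U\subset U'$. By mixing, both descriptions are exact up to total variation $o(1)$. ∎

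## 8. Proof of the theorem

Return to the set $A$ of leaders and the remainder $D$, and put $\lambda=|A|/\sqrt L$. Apply Lemma 8(a) to $A^+=U\setminus D$, and Lemma 9 to $D$. Together with Lemma 10, they give
$$-o(1)\le E^\vartheta\exp(-\lambda e^{\vartheta-z})-F_N(z)\le C\,P^\vartheta(D\cap\mathcal V\ne\emptyset)+o(1). \tag{9}$$
This holds locally uniformly in $(\vartheta,z)$, with $C$ independent of $M$. By Proposition 7, the integral of the right side over a bounded range of $\vartheta$ is $\approx0$.

Fix a compact interval $I$. In the following chain we restrict to $|\vartheta|\le M'$ and let $M'\to\infty$ last, as Lemma 2(b) allows. We use, in order, Proposition 7, Lemma 2(a), Lemma 8(b) with (W), and (9) with $z=\vartheta+\xi^2/2-\log\gamma$:
$$\begin{aligned}
\int_IE\exp(-\kappa_MZe^{-\theta})\,d\theta&\approx\mathbb M(\theta\in I,\ A\cap\mathcal V=\emptyset)\\
&\approx\mathbb M(\vartheta+\Xi\in I,\ A\cap\mathcal V=\emptyset)\\
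&\approx\int E^\vartheta\big[\exp(-\gamma\lambda e^{-\xi^2/2});\ \vartheta+\xi^2/2\in I\big]\,d\vartheta\\
&\approx\int E\big[F_N(\vartheta+\xi^2/2-\log\gamma);\ \vartheta+\xi^2/2\in I\big]\,d\vartheta\\
&=\int_IF_N(\theta-\log\gamma)\,d\theta .
\end{aligned}$$
The last step is translation invariance of Lebesgue measure, which removes $\xi$.

Let $M\to\infty$ along a sequence on which $\kappa_M/\gamma$ converges to some $\kappa\in[0,\infty)$. The last line does not depend on $M$. So for every compact interval $I$,
$$\int_IF_N(z)\,dz\longrightarrow\int_IE\exp(-\kappa Ze^{-z})\,dz .$$
Each $F_N$ is monotone and the limiting integrand is continuous. Hence $F_N(z)\to E\exp(-\kappa Ze^{-z})$ for every $z$.

It remains to show that $\kappa>0$. Suppose $\kappa=0$, so that $F_N\to1$. For each fixed $M$, the left inequality in (9) gives $\lambda\to0$ in probability. Therefore
$$P^\vartheta\big((U\setminus D)\cap\mathcal V\ne\emptyset\big)\le E^\vartheta\min(1,Cr^2\lambda)\longrightarrow0 .$$
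With the first formula of Proposition 7, this gives $\mathbb M(\vartheta\in I,\ S\ne\emptyset)\to0$ for every compact $I$. By Lemma 2(b), this contradicts the last assertion of Proposition 7. So $\kappa>0$.

Since $0<\kappa Z<\infty$, the limit is a continuous distribution function. The convergence is therefore uniform in $z$. ∎
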